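\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Pf}{\noindent {\em Proof.} }
\newcommand{\Rk}{\noindent {\em Remark.} }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sn}{\operatorname{sn}}

\begin{document}

\title{An Elementary Proof of the Heat Kernel Lower Bound for Integral Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Dai--Wei heat kernel lower bound directly from the Riccati
inequality and Bochner's formula. The error is linear in the $L^p$ norm of the
curvature, the manifold may collapse, and every $p>n/2$ is allowed.
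\end{abstract}

\section{Introduction}

Cheeger and Yau \cite{cy} showed that when $\Ric\ge (n-1)\lambda$, the heat
kernel is at least that of the space form of curvature $\lambda$. Dai and Wei
\cite{dw} gave a version of this comparison for integral curvature bounds. The
purpose of this note is to prove their theorem by elementary means.

On a closed connected Riemannian manifold $M^n$, let $\rho(x)$ be the least
nonnegative number such that $\Ric\ge (n-1)\lambda-\rho(x)$ at $x$. When
$\diam M\le D$, the curvature quantities of \cite{dw} are
\[
k=k(p,\lambda,D)=\Big(\int_M\rho^p\Big)^{1/p},\qquad
\bar k=\bar k(p,\lambda,D)=V^{-1/p}\,k,
\]
where $V=\vol M$. Write $E(x,y,t)$ for the heat kernel of $M$, and
$E_\lambda(r,t)$ for the heat kernel at distance $r$ in the simply connected
$n$-dimensional space form of curvature $\lambda$.

\begin{theo}\label{main}
Given $n\ge1$, $p>n/2$, $\lambda\le0$ and $D>0$, there are explicitly
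computable positive constants $\epsilon_0$ and $C$, depending only on
$n,p,\lambda,D$, with the following property. If $\diam M\le D$ and
$\bar k\le\epsilon_0$, then for all $x,y\in M$ and $t>0$,
\[
E(x,y,t)\ge E_\lambda(d(x,y),t)-C\,k\,\big(t^{-\frac{n+1}{2}}+1\big).
\]
Moreover, the exponent $-\frac{n+1}{2}$ can be improved to
$1-\frac n2-\frac{n}{2p}$.
\end{theo}

For $p>(n+1)/2$ the displayed inequality is Theorem 1.1 of \cite{dw}; we refer
throughout to the arXiv version. The argument there bounds the error term in
Duhamel's formula by a Gaussian upper bound for $E$, which rests on Gallot's
isoperimetric inequality \cite{g} and a theorem of Grigor'yan \cite{gr}. It
also needs the comparison theorems of Petersen and Wei \cite{pw} and an area
comparison for distance spheres. Tian and Zhang \cite[Theorem 2.14]{tz} take
the same route for noncollapsed manifolds, with a local Sobolev inequality and
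Moser iteration in place of \cite{g}. As it stands this route gives less than
Theorem \ref{main}: the estimate of \cite{pw} contributes $k^{1/2}$ instead of
$k$, and any upper bound for $E$ depends on the volume, since $E\to1/V$ as
$t\to\infty$.

We keep Duhamel's formula and treat the error differently. The main point is
that there is nothing to prove unless $E(x,y,t)\le E_\lambda(d(x,y),t)$. In
that case a Harnack inequality turns this bound at one point into a bound at
all earlier times, with no reference to the volume. The proof then needs only
1) a mean curvature estimate which is linear in $k$, and 2) the Harnack
inequality, which comes from the maximum principle. Both are proved below. No
isoperimetric or Sobolev inequality, Gaussian upper bound on $M$, or area
comparison for spheres is used. Beyond textbook material, we quote only two
classical formulas for the model heat kernel.

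\section{Facts on Heat Kernels}

If $n=1$, then $k=0$ and $E$ is a periodized Gaussian, so the theorem is clear.
From now on $n\ge2$, and hence $p>1$. The letter $C$ denotes positive constants
depending only on $n,p,\lambda,D$, and ``$\bar k$ is small'' means that
$\bar k$ is below a constant of this kind. All of them can be computed from the
proofs. We write the heat equation as $u_t=\Delta u$.

The kernel $E$ is positive and symmetric, and $\int_ME(\cdot,y,t)=1$. By the
maximum principle, $\max E(\cdot,y,t)$ is nonincreasing in $t$ and
$\min E(\cdot,y,t)$ is nondecreasing.

Put $\sn(r)=\sinh(\sqrt{-\lambda}\,r)/\sqrt{-\lambda}$, or $\sn(r)=r$ if
$\lambda=0$. The model kernels $E_\lambda=E^n_\lambda$ satisfy, in every
dimension,
\begin{equation}\label{model}
E^n_\lambda\le(4\pi t)^{-n/2}e^{-r^2/4t},\qquad
\partial_rE^n_\lambda=-2\pi e^{-n\lambda t}\sn(r)\,E^{n+2}_\lambda .
\end{equation}
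The first is the comparison with Euclidean space \cite{dgm}, and the second is
Millson's recursion formula \cite{dm}. Fix $T=T(n,\lambda,D)\ge1$ with
\begin{equation}\label{T}
(4\pi T)^{-n/2}\le E_\lambda(D,1).
\end{equation}
For $r\le D$ and $t\le T$, the formulas (\ref{model}) give
\begin{equation}\label{grad}
0\le-\partial_rE_\lambda(r,t)\le C\,r\,t^{-\frac n2-1}e^{-r^2/4t}.
\end{equation}

\section{Comparison of Mean Curvature and Volume}

Fix $x\in M$ and let $r=d(x,\cdot)$. In polar coordinates the volume element is
$\omega\,dr\,d\theta$ for $r$ less than the cut distance $c(\theta)$. A prime
denotes $\partial_r$. The mean curvature of the distance spheres is
$m=\omega'/\omega$. Its model value $m_\lambda=(n-1)\sn'/\sn$ is decreasing,
and
\[
\frac{n-1}{r}\le m_\lambda\le\frac{n-1}{r}+b,\qquad b=(n-1)\sqrt{-\lambda}.
\]
Let $\psi=\max\{m-m_\lambda,0\}$, so that $\psi=O(r)$ as $r\to0$.

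\begin{lem}\label{mean}
$\displaystyle\|\psi/r\|_{L^p(M)}\le\frac{2p-1}{2p-n}\,k$.
\end{lem}

\Rk The method of this section is that of Petersen and Wei \cite{pw}. They work
with $\psi^{2p-1}\omega$ and discard the term $m_\lambda\psi$ of the Riccati
inequality. We build that term into the test function, which makes the estimate
linear in $k$. The same term is used for another purpose in \cite{yz}.

\medskip
\Pf Set $G=\psi(\psi+2m_\lambda)/(n-1)$. Then $G\ge2\psi/r$, and $G$ is bounded
near $r=0$. Subtracting the model equation from the Riccati inequality
$m'+m^2/(n-1)\le\rho-(n-1)\lambda$ gives
\[
\psi'\le\rho-G\qquad\mbox{where }\psi>0 .
\]
Let $\sigma=\psi/(\psi+2m_\lambda)\in[0,1]$. The function $\psi G^{p-1}$ is
$C^1$ in $r$, since $p>1$. Using $m_\lambda'\le0$, we find
\[
(\psi G^{p-1})'\le\big(p+(p-1)\sigma\big)G^{p-1}(\rho-G),\qquad
m\,\psi G^{p-1}=\frac{n-1}{2}(1+\sigma)G^p .
\]
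The affine function $p+(p-1)\sigma-\frac{n-1}2(1+\sigma)$ is at least
$p-\frac n2$ at both $\sigma=0$ and $\sigma=1$. Therefore
\[
(\psi G^{p-1}\omega)'\le
(2p-1)\rho\,G^{p-1}\omega-\Big(p-\frac n2\Big)G^p\omega .
\]
Integrate over $[0,R]$ with $R<c(\theta)$. The left side has nonnegative
integral, so H\"older's inequality gives
\[
\int_0^RG^p\omega\,dr\le\Big(\frac{2p-1}{p-n/2}\Big)^p\int_0^R\rho^p\omega\,dr .
\]
Let $R\to c(\theta)$ and integrate in $\theta$. \qed

\begin{lem}\label{volume}
If $\bar k$ is small, then for all $x\in M$ and $R>0$,
\[
C^{-1}V\min\{R,1\}^n\le\vol B(x,R)\le CR^n .
\]
\end{lem}

\Pf Let $W(R)=\vol B(x,R)$. Integrating $(r\omega)'\le(n+br+r\psi)\omega$ and
using Lemma \ref{mean}, we get for almost every $R$
\[
RW'\le(n+bR)W+R^2\int_{B(x,R)}\frac{\psi}{r}\le(n+bR)W+CkR^2W^{1-1/p}.
\]
So $a(R)=(e^{-bR}R^{-n}W)^{1/p}$ satisfies $a'\le CkR^{1-n/p}$, which is
integrable at $0$. Since $k=\bar kV^{1/p}\le C\bar k\,a(D)$, for small $\bar k$
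we obtain
\[
a(R_2)\le a(R_1)+\tfrac12a(D),\qquad 0\le R_1\le R_2\le D .
\]
Taking first $R_2=D$ and then $R_1=0$ gives $\frac12a(D)\le a(R)\le2a(0)$ on
$[0,D]$. Here $a(0)^p$ is the volume of the Euclidean unit ball, and $W(R)=V$
for $R\ge D$. The lemma follows. \qed

In particular, for every $\tau>0$,
\begin{equation}\label{gauss}
\int_Me^{-r^2/\tau}=\int_0^\infty W(\sqrt{\tau\xi})\,e^{-\xi}\,d\xi
\le C\tau^{n/2}.
\end{equation}

\section{A Harnack Inequality}

In this section the constants may also depend on a number $\alpha>1$.

\begin{prop}\label{harnack}
If $\bar k$ is small, then for all $w,x,y\in M$ and $0<s<t\le T$,
\begin{equation}\label{H}
E(w,y,s)\le C\,E(x,y,t)\Big(\frac ts\Big)^{\alpha n/2}
\exp\frac{\alpha\,d(w,x)^2}{4(t-s)} .
\end{equation}
\end{prop}

\Rk Inequalities of this type are known. The computation below is that of Li
and Yau \cite{ly}, with the weight $J$ introduced by Zhang and Zhu
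\cite{zz1,zz2}. They control $J$ by a Gaussian upper bound for $E$. Carron
\cite{c} and Rose \cite{r} observed that, conversely, control of $J$ bounds $E$
from above. We use this to close the argument by continuity in time; compare
also \cite{cr}.

\medskip
\Pf Put $\kappa=\alpha^{-1/3}<1$, and choose $A$ so large that
\[
2^{-1/A}\ge\kappa,\qquad
\Big(2+\frac{\sqrt n}{1-\kappa}\Big)^2\le(1-\kappa)A .
\]
Let $\varphi$ solve the linear equation
\[
\varphi_t=\Delta\varphi+2A\rho\,\varphi,\qquad\varphi(\cdot,0)=1 .
\]
It is a classical solution because $\rho$ is Lipschitz, and $\varphi\ge1$. Let
$T'\in(0,T]$ be the largest time such that $\varphi\le2$ on $M\times[0,T']$. We
first prove (\ref{H}) for $t\le T'$, with $C$ independent of $T'$, and then
show that $T'=T$.

Set $h=A^{-1}\log\varphi$ and $J=\kappa e^{-h}$. On $M\times[0,T']$,
\[
h_t-\Delta h=2\rho+A|\nabla h|^2,\qquad\kappa^2\le J\le\kappa .
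\]
For $\delta>0$ let $f=\log E(\cdot,y,t+\delta)$, and write
\[
P=|\nabla f|^2,\quad H=|\Hess f|,\quad Q=JP-f_t,\quad
L=\partial_t-\Delta-2\nabla f\cdot\nabla .
\]
Since $f_t=\Delta f+P$, we have $Lf_t=0$, and Bochner's formula reads
$LP=-2H^2-2\Ric(\nabla f,\nabla f)$. By the product rule,
\begin{align*}
J^{-1}LQ&=LP-2\rho P-(A+1)P|\nabla h|^2
+2P\,\nabla f\cdot\nabla h+4\Hess f(\nabla f,\nabla h)\\
&\le-2H^2+2(n-1)|\lambda|P+A^{-1}(P+2H)^2,
\end{align*}
where we completed the square in $|\nabla f||\nabla h|$. Also
\[
\sqrt n\,H\ge-\Delta f=Q+(1-J)P .
\]
Where $Q>0$, this gives $P\le\sqrt n\,H/(1-\kappa)$ and $H^2\ge Q^2/n$. At such
points the choice of $A$ yields
$J^{-1}LQ\le-(1+\kappa)H^2+CH\le-2\kappa H^2+C$, and so
\[
LQ\le-\frac{2}{\alpha n}Q^2+C_0
\]
for a constant $C_0>0$. The function
$q(t)=\frac{\alpha n}{2t}+\sqrt{\alpha nC_0/2}$ exceeds $Q$ near $t=0$ and
satisfies $q'>-\frac2{\alpha n}q^2+C_0$. At a first point where $Q=q$ we would
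have $LQ\ge q'$, a contradiction. Thus $Q<q$. Letting $\delta\to0$, we conclude
that $f=\log E(\cdot,y,t)$ satisfies
\[
f_t\ge\alpha^{-1}|\nabla f|^2-q(t),\qquad 0<t\le T'.
\]
Along any path $\gamma(t)$, then,
$\frac{d}{dt}f(\gamma(t),t)\ge-q(t)-\frac\alpha4|\dot\gamma|^2$. Integrating
along a minimizing geodesic from $w$ at time $s$ to $x$ at time $t$ proves
(\ref{H}) for $t\le T'$.

It remains to show $T'=T$. For $t\le T'$, take $s=t/2$ in (\ref{H}) and
integrate over $x\in B(w,\sqrt t)$. This gives
$E(w,y,t/2)\vol B(w,\sqrt t)\le C$. By Lemma \ref{volume},
\[
\max E(\cdot,y,t)\le\max E(\cdot,y,t/2)\le CV^{-1}t^{-n/2}.
\]
By Jensen's inequality,
\[
\int_ME(\cdot,y,t)\,\rho\le\Big(\int_ME(\cdot,y,t)\,\rho^p\Big)^{1/p}
\le C\bar k\,t^{-n/2p}.
\]
Since $n<2p$ and $\varphi\le2$, Duhamel's formula gives for $t\le T'$
\[
\varphi(y,t)\le1+4A\int_0^t\!\!\int_ME(\cdot,y,s)\,\rho\;ds\le1+C\bar k .
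\]
For small $\bar k$ this is less than $2$, which forces $T'=T$. \qed

\section{Proof of the Theorem}

As $p>n/2\ge1$, we can fix $\alpha=\alpha(n,p)>1$ so close to $1$ that
\begin{equation}\label{alpha}
\alpha^2<p,\qquad\frac{\alpha n}{2p}<1,\qquad
\frac n2\Big(1+\frac1p-\frac1{\alpha^2}\Big)<1 .
\end{equation}
Choose $\epsilon_0$ so that Lemma \ref{volume} and Proposition \ref{harnack}
apply. Fix $x,y\in M$, put $d=d(x,y)$, and suppose first that $t\le T$.

We begin as in \cite{cy,dw}. For $0<s<t$ write
\[
\tau=t-s,\qquad r=d(x,\cdot),\qquad F=E_\lambda(r,\tau),\qquad u=E(\cdot,y,s).
\]
Then $\Phi(s)=\int_MFu$ tends to $E_\lambda(d,t)$ as $s\to0$. It tends to
$E(x,y,t)$ as $s\to t$, by (\ref{model}) and because $\omega/\sn^{n-1}\to1$ at
$r=0$. Integrating by parts along each ray from $x$, we have
\[
\int_MF\Delta u=-\int_MF_ru_r\ge\int_M(F_{rr}+mF_r)\,u,
\]
since the boundary term $-F_ru\,\omega$ at the cut point is nonnegative. As
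$F_\tau=F_{rr}+m_\lambda F_r$ and $F_r\le0$, it follows that
$d\Phi/ds\ge-\int_M\psi|F_r|u$. Hence
\begin{equation}\label{duh}
E_\lambda(d,t)-E(x,y,t)\le\int_0^tI(s)\,ds,\qquad I(s)=\int_M\psi\,|F_r|\,u .
\end{equation}

We may assume that $E(x,y,t)\le E_\lambda(d,t)$, for otherwise the theorem
holds at $(x,y,t)$. Then $E(x,y,t)\le t^{-n/2}$, and Proposition \ref{harnack}
gives
\begin{equation}\label{u}
u\le C\,t^{-n/2}(t/s)^{\alpha n/2}e^{\alpha r^2/4\tau}.
\end{equation}
The right side grows slightly faster than $F_r$ decays, so we apply (\ref{u})
only to a power $u^\beta$ and use $\int_Mu=1$ for the rest. Let $\beta$ be
$1/p$ or $1/\alpha^2$. In both cases $\beta\ge1/p$ and $\alpha\beta<1$. By
(\ref{grad}) and (\ref{u}),
\[
r|F_r|\,u^\beta\le C\,t^{-\beta n/2}(t/s)^{\alpha\beta n/2}\,
\tau^{-n/2}e^{-(1-\alpha\beta)r^2/8\tau}.
\]
Define $\ell\in(1,\infty]$ by $1/\ell=\beta-1/p$. By (\ref{gauss}), the last
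exponential has $L^\ell$ norm at most $C\tau^{n/2\ell}$. H\"older's inequality
and Lemma \ref{mean} now give
\begin{align*}
I(s)&\le\|\psi/r\|_p\;\|u\|_1^{1-\beta}\;\|rF_r\,u^\beta\|_\ell\\
&\le C\,k\,t^{-\frac n2-\frac n{2p}}\Big(\frac ts\Big)^{\frac{\alpha\beta n}2}
\Big(\frac t{t-s}\Big)^{\frac n2(1+\frac1p-\beta)} .
\end{align*}
Use $\beta=1/p$ for $s\le t/2$, and $\beta=1/\alpha^2$ for $s>t/2$. By
(\ref{alpha}), the singularity on each half is integrable, and (\ref{duh})
becomes
\begin{equation}\label{final}
E(x,y,t)\ge E_\lambda(d,t)-C\,k\,t^{1-\frac n2-\frac n{2p}},\qquad0<t\le T.
\end{equation}

For $t>T$, the maximum principle and (\ref{final}) at time $1$ give
\[
E(x,y,t)\ge\min E(\cdot,y,1)\ge E_\lambda(D,1)-Ck\ge E_\lambda(d,t)-Ck,
\]
where the last step uses (\ref{model}) and (\ref{T}). This proves the theorem
with the exponent $1-\frac n2-\frac n{2p}$. That exponent lies between
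$-\frac{n+1}2$ and $0$, so $t^{1-\frac n2-\frac n{2p}}\le t^{-\frac{n+1}2}+1$,
and the displayed inequality of Theorem \ref{main} follows. \qed

\end{document}
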